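\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\BB}{\mathbf B}
\newcommand{\ve}{\varepsilon}
\newcommand{\wor}{{\rm wor}}
\newcommand{\ave}{{\rm ave}}

\begin{document}

\title[Exact orders of weighted Markov factors]{Exact orders of weighted $L_p$ Markov factors on the ball, convex bodies and Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a doubling measure on a domain $K\subset\R^d$. If $K$ is the ball, any other convex body, or a Lipschitz domain with one $C^{1,1}$ piece of boundary, we prove that the worst case Markov factor for $L_p(\mu)$, $0<p<\infty$, has exact order $n^2$, and that the average case Markov factor for $L_2(\mu)$ has exact order $n^{3/2}$. Higher derivatives are also treated. The upper bounds hold on every Lipschitz domain, but the lower bounds do not. The worst case factor is always at least of order $n^2/\log n$, and for $p\ge1$ and each $\gamma<1$ this order is attained, for infinitely many $n$, on a $C^{1,\gamma}$ perturbation of the ball.
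\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, let $B(x,t)$ be the closed Euclidean ball in $\R^d$ with center $x$ and radius $t$, and let $|E|$ be the Lebesgue measure of $E$. We call $K\subset\R^d$ \emph{admissible} if it is a finite union of compact sets, each star-shaped with respect to all points of some ball. Convex bodies and closures of bounded Lipschitz domains are admissible. A convex body $K$ carries the Dubiner distance (see \cite{Du,DP})
$$\rho_K(x,y):=\max_{\xi\in\Sp}\Big|\sqrt{\ell_\xi(x)}-\sqrt{\ell_\xi(y)}\Big|,\qquad \ell_\xi(x):=\xi\cdot x-\min_{z\in K}\xi\cdot z .$$

A finite nonzero Borel measure $\mu$ on $K$ is called \emph{doubling} if, for some $L$, at least one of the following conditions holds for all $x\in K$ and $t>0$:
\begin{itemize}
\item[(E)] $\mu(B(x,2t))\le L\mu(B(x,t))$;
\item[(D)] $K$ is convex, and $\mu\{y:\rho_K(x,y)\le2t\}\le L\mu\{y:\rho_K(x,y)\le t\}$.
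\end{itemize}
On the unit ball $\mathbb B^d$, the distance $\rho_K$ is equivalent to
\begin{equation}\label{1.1}
\arccos\big(x\cdot y+\sqrt{1-|x|^2}\sqrt{1-|y|^2}\big)
\end{equation}
(see Section 2), so the usual doubling weights on $\mathbb B^d$ satisfy (D). We write $\|\cdot\|_{p,\mu}$ for the (quasi-)norm of $L_p(\mu)$, and $\|\cdot\|_{p,W}$ if $d\mu=Wdx$. The notation $A\ll B$ means $A\le CB$, where $C$ may depend on $K$, $\mu$ and other fixed parameters, but not on the degree $n$ or on the polynomials and points involved. If $A\ll B\ll A$, we write $A\asymp B$.

Let $\Pi_n^d$ be the space of real polynomials of total degree at most $n$, and let $N:=\dim\Pi_n^d\asymp n^d$. For $1\le r\le n$, let $|\nabla^rP|$ be the Euclidean norm of the tensor of $r$-th derivatives of $P$. The worst case and average case Markov factors are
$$M_{n,r}^\wor(L_p(\mu)):=\sup_{0\ne P\in\Pi_n^d}\frac{\|\nabla^rP\|_{p,\mu}}{\|P\|_{p,\mu}},\qquad
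M_{n,r}^\ave(L_2(\mu)):=\mathbb E\,\frac{\|\nabla^rP_{\bf a}\|_{2,\mu}}{\|P_{\bf a}\|_{2,\mu}}.$$
Here $P_{\bf a}=\sum_{j=1}^Na_jP_j$, the $P_j$ form an orthonormal basis of $\Pi_n^d$ in $L_2(\mu)$, and the $a_j$ are independent centered normal variables with a common variance. We omit $r$ when $r=1$.

Let us review what is known. For doubling weights on $[-1,1]$, Mastroianni and Totik \cite{MT} proved $M_n^\wor\ll n^2$ for $1\le p<\infty$; see \cite{E} for the extension of their method to $p<1$. Bos \cite{B} introduced the average case factor and found its order $n^{3/2}$ for Jacobi weights. Wang, Ye and Zhai \cite{WYZ} proved $n^{-1/2}M_n^\wor\ll M_n^\ave\ll n^{3/2}$ for doubling weights on $[-1,1]$.

In several variables, the unweighted bound $M_n^\wor\ll n^2$ is known on Lipschitz domains (Goetgheluck \cite{G}) and on convex bodies (see Kro\'o \cite{Kr}). Figueroa and Sandoval-Le\'on \cite{FS} recently obtained the sharp exponent $2$ for $p=2$ and Jacobi weights on the simplex. Beberok and Xu \cite{BX} proved new Bernstein inequalities for doubling weights on the ball.

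The closest work is that of Li, Wang and Wang \cite{LWW}. For a weight $w$ on $\mathbb B^d$ which is doubling with respect to \eqref{1.1}, they proved
\begin{equation}\label{1.2}
M_n^\wor(L_p(wdx))\ll n^2\quad(1\le p<\infty),\qquad M_n^\ave(L_2(wdx))\ll n^{3/2}.
\end{equation}
They obtained a matching lower bound in the worst case for Jacobi weights, and none in the average case.

We show that both orders in \eqref{1.2} are exact for every doubling weight, and we find out how far this depends on the domain. We say that $K$ satisfies \emph{condition} (S) if, after a rigid motion, it coincides near the origin with $\{(x',x_d):x_d\le\varphi(x')\}$, where $\varphi(0)=0$ and $\varphi(x')-C_0|x'|^2$ is concave near $0$ for some $C_0\ge0$. This concerns only one small piece of the boundary. It holds for all convex bodies, and for all domains with one $C^{1,1}$ boundary piece.

\begin{thm}\label{T1}
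Let $K$ be admissible and satisfy {\rm(S)}; for example, let $K$ be $\mathbb B^d$ or any convex body. Let $\mu$ be a doubling measure on $K$, $0<p<\infty$, and $r\ge1$. Then for $n\ge r$,
$$M_{n,r}^\wor(L_p(\mu))\asymp n^{2r},\qquad M_{n,r}^\ave(L_2(\mu))\asymp n^{2r-1/2}.$$
\end{thm}

\begin{thm}\label{T2}
Let $\mu$ be a doubling measure on an arbitrary admissible set $K$, $0<p<\infty$, and $r\ge1$. Then for $n>r$,
$$\Big(\frac{n^2}{\log n}\Big)^r\ll M_{n,r}^\wor(L_p(\mu))\ll n^{2r},\qquad M_{n,r}^\ave(L_2(\mu))\ll n^{2r-1/2}.$$
Moreover, $\limsup_{n\to\infty}n^{-2r}M_{n,r}^\wor(L_p(\mu))>0$.
\end{thm}

The logarithm in Theorem \ref{T2} is sharp, and $C^{1,1}$ cannot be replaced by any $C^{1,\gamma}$ with $\gamma<1$ in Theorem \ref{T1}, even for Lebesgue measure.

\begin{thm}\label{T3}
Let $1\le p<\infty$ and $0<\gamma<1$. There is an admissible domain $K$ with $C^{1,\gamma}$ boundary, arbitrarily close to $\mathbb B^d$ in $C^{1,\gamma}$, such that
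$$M_n^\wor(L_p(K))\asymp\frac{n^2}{\log n}$$
along an infinite sequence of $n$. If $p=2$, then $M_n^\ave(L_2(K))\ll n^{3/2}/\sqrt{\log n}$ along the same sequence.
\end{thm}

We do not determine how small the average case factor can be when (S) fails.

Section 2 collects preliminary facts. Section 3 adapts the averaged weights of \cite{MT} and the maximal function method of Dai \cite{D}, both also used in \cite{LWW}, to our setting. In Section 4 we bound the Hilbert--Schmidt norm of the gradient by means of the trace of the operator $x\cdot\nabla$, which replaces the explicit kernels available on the ball. Section 5 constructs large spaces of polynomials with large derivatives, and Section 6 constructs domains with small Markov factors. The three theorems are proved in Section 7.

\section{Preliminaries}

\subsection{Distances}
Write $K=\bigcup_iK_i$, where $K_i$ is star-shaped with respect to $B(o_i,2b)$. For convex $K$ we use a single piece. For $x\in K_i$ and $0<t\ll1$, the set $K_i\cap B(x,t)$ contains a ball of radius $\asymp t$. Hence Lebesgue measure on $K$ satisfies (E), and (E) is inherited by the restriction of a measure to $K_i$. Put
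$$\delta(x):=\max_i{\rm dist}(x,\R^d\setminus K_i),\qquad \Delta_n(x):=\frac{\sqrt{\delta(x)}}n+\frac1{n^2},$$
$$\rho_0(x,y):=\frac{|x-y|}{\sqrt{|x-y|+\delta(x)+\delta(y)}}\quad(x\ne y),\qquad\rho_0(x,x):=0.$$
Since $\delta$ is $1$-Lipschitz and $t/\sqrt{t+c}$ increases in $t$, $\rho_0$ is a distance. We have
\begin{equation}\label{2.1}
\rho_0(x,y)\le\sqrt{|x-y|},\qquad |x-y|\asymp\rho_0(x,y)\sqrt{\delta(x)}+\rho_0(x,y)^2 .
\end{equation}
Thus every measure satisfying (E) is doubling for $\rho_0$-balls. It also follows that
\begin{gather}
n\rho_0(x,y)\ll1+\frac{|x-y|}{\Delta_n(x)},\qquad \frac{|x-y|}{\Delta_n(x)}\ll n\rho_0(x,y)\ \ \text{if }n\rho_0(x,y)\le1,\label{2.2}\\
\Delta_n(y)\ll(1+n\rho_0(x,y))\Delta_n(x).\label{2.3}
\end{gather}

For convex $K$ we have $\delta\le\ell_\xi\ll1$, and therefore $|x-y|\ll\rho_K(x,y)\ll\rho_0(x,y)$. For $K=\mathbb B^d$, put $\bar x=(x,\sqrt{1-|x|^2})$. Then $2\ell_\xi(x)=|\bar x+(\xi,0)|^2$, so $\rho_K(x,y)\le|\bar x-\bar y|$. Conversely, $\min_\xi\ell_\xi(x)=1-|x|$ gives
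$$\rho_K(x,y)\gg|x-y|+\big|\sqrt{1-|x|}-\sqrt{1-|y|}\big|\gg|\bar x-\bar y|.$$
This proves the equivalence with \eqref{1.1}.

We need the following results of Dai and Prymak. They are stated in \cite{DP} for bodies in John's position; an affine map changes $\rho_K$ only by bounded factors.

\begin{lem}[{\cite[Theorems 2.1--2.3]{DP}}]\label{L2.1}
Let $K$ be a convex body.

{\rm(i)} $|P(x)-P(y)|\ll n\rho_K(x,y)\max_K|P|$ for $P\in\Pi_n^d$ and $x,y\in K$.

{\rm(ii)} For every $x\in K$ there is $q\in\Pi_n^d$ such that $q(x)=1$ and $0\le q(y)\ll\exp(-c\sqrt{n\rho_K(x,y)})$ on $K$, where $c=c(K)>0$.

{\rm(iii)} Lebesgue measure on $K$ satisfies {\rm(D)}.
\end{lem}

\subsection{Classical inequalities}
Besides Markov's inequality, we use the Nikolskii and Bernstein--Walsh inequalities: for $Q$ of degree at most $n$ and $\zeta\in\mathbb C$,
\begin{equation}\label{2.4}
\max_{[-1,1]}|Q|^p\le C_pn^2\int_{-1}^1|Q|^p,\qquad |Q(\zeta)|\le\big|\zeta+\sqrt{\zeta^2-1}\big|^n\max_{[-1,1]}|Q|,
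\end{equation}
with the branch for which $|\zeta+\sqrt{\zeta^2-1}|\ge1$. Applying them in each variable, we get, for a fixed ball $B\subset\R^d$ and a fixed bounded set $E\subset\mathbb C^d$,
\begin{equation}\label{2.5}
\sup_E|P|\le C^n\|P\|_{L_p(B)},\qquad P\in\Pi_n^d,\ n\ge1.
\end{equation}

For $0\le a\le1$ and $k\in\mathbb N$ there is $q\in\Pi_n^1$ with
\begin{equation}\label{2.6}
q(0)=1,\qquad 0\le q(t)\le C_k\Big(1+\frac{|t|}{\sqrt a/n+n^{-2}}\Big)^{-k},\quad -a\le t\le1.
\end{equation}
Indeed, write $t=-a+(1+a)\sin^2(\theta/2)$ with $0\le\theta\le\pi$, let $\theta_0$ correspond to $t=0$, and normalize $J(\theta-\theta_0)+J(\theta+\theta_0)$, where $J(\theta)=\big(\frac{\sin(m\theta/2)}{m\sin(\theta/2)}\big)^{2k}$ and $m=1+\lfloor n/k\rfloor$.

Finally, let $F$ be analytic on the strip $|{\rm Im}\,\zeta|\le a$, with values in a Banach space. If $\|F\|\le1$ on $\R$ and $\|F\|\le e^L$ on the strip, where $L\ge1$, then
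\begin{equation}\label{2.7}
\|F'(0)\|\le eL/a.
\end{equation}
This follows from Cauchy's estimate, because $\|F(\zeta)\|\le e$ for $|{\rm Im}\,\zeta|\le a/L$ by the three lines theorem.

\subsection{Average case Markov factors and singular values}
For a measure or weight $\nu$, let $H(\nu)$ be $\Pi_n^d$ with the norm $\|\cdot\|_{2,\nu}$. We denote the singular values of an operator by $s_1(T)\ge s_2(T)\ge\cdots$, and put $\|T\|_{S_q}^q=\sum_ks_k(T)^q$. Recall that
\begin{equation}\label{2.8}
s_{j+k-1}(ST)\le s_j(S)s_k(T),\qquad s_{j+k-1}(S+T)\le s_j(S)+s_k(T).
\end{equation}
We also use Matsaev's theorem (see \cite[Chapter III]{GK}): for $1<q<\infty$, taking the triangular part of a matrix is bounded in the $S_q$ norm, uniformly in the size of the matrix.

As in \cite{B}, the average case reduces to singular values. If $s_k$ are those of $\nabla^r$ on $H(\mu)$, and $u$ is uniformly distributed on $\mathbb S^{N-1}$, then $M_{n,r}^\ave=\mathbb E(\sum_js_j^2u_j^2)^{1/2}$. The square root is at least $s_kk^{-1/2}\sum_{j\le k}|u_j|$, and $\mathbb E|u_j|\gg N^{-1/2}$. Together with Jensen's inequality, this gives
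\begin{equation}\label{2.9}
\sqrt{k/N}\,s_k(\nabla^r)\ll M_{n,r}^\ave(L_2(\mu))\le N^{-1/2}\|\nabla^r\|_{S_2},\qquad1\le k\le N.
\end{equation}

\section{Maximal functions and averaged weights}

In this section $\rho$ is either $\rho_0$ or, for convex $K$, $\rho_K$. Put $\BB(x,t):=\{y\in K:\rho(x,y)\le t\}$ and, for fixed $\beta>0$,
$$P^*(x):=\max_{y\in K}|P(y)|(1+n\rho(x,y))^{-\beta}.$$

\begin{lem}\label{L3.1}
For $P\in\Pi_n^d$, $x\in K$ and $y\in\BB(x,1/n)$,
$$|P(y)-P(x)|\ll n\rho(x,y)P^*(x),\qquad \Delta_n(x)|\nabla P(x)|\ll P^*(x).$$
\end{lem}

\begin{proof}
Let $\rho=\rho_0$. Choose $i$ with $B(x,\delta(x))\subset K_i$, and an orthonormal basis $v_1,\dots,v_d$ such that $o_i-x$ is a nonnegative multiple of $\sum_jv_j$. Define
$$Y(t):=x+\frac1d\sum_{j=1}^dt_j(o_i-x+bv_j).$$
Then $|Y(t)-x|\asymp|t|$. The set $Y([0,1]^d)$ lies in the convex hull of $x$ and $B(o_i,b)$, so its translates by vectors of length at most $\min\{\delta(x),b\}$ lie in $K_i$. Hence $Y([-a,1]^d)\subset K$ for $a=c\delta(x)$, if $c>0$ is a small constant.

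Take $q$ from \eqref{2.6} with $k\ge\beta$, and put $Q(Y(t)):=\prod_jq(t_j)$. By \eqref{2.2}, $|PQ|\ll P^*(x)$ on $Y([-a,1]^d)$. The Bernstein--Walsh inequality in each variable extends this bound to complex $t$ with $|t|\le C\Delta_n(x)$, for any fixed $C$. Cauchy's estimate and \eqref{2.2} now give
\begin{equation}\label{3.1}
|(PQ)(y)-P(x)|\ll n\rho(x,y)P^*(x),\qquad \Delta_n(x)|\nabla(PQ)(x)|\ll P^*(x).
\end{equation}
Apply \eqref{3.1} both to $P$ and to the constant $1$. Since $Q(x)=1$ and $|P(y)|\le2^\beta P^*(x)$, the lemma follows.

For $\rho=\rho_K$, take $Q$ from Lemma \ref{L2.1}(ii). Lemma \ref{L2.1}(i) gives the first inequality in \eqref{3.1}, and hence the first assertion. The second follows from the case of $\rho_0$, because $\rho_K\ll\rho_0$.
\end{proof}

We consider measures $\nu$, possibly depending on $n$, such that
\begin{equation}\label{3.2}
0<\nu(\BB(x,R/n))\le C_\ve R^s\nu(\BB(x,\ve/n)),\qquad x\in K,\ 0<\ve\le1\le R,
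\end{equation}
with $s$ and $C_\ve$ independent of $n$.

\begin{lem}\label{L3.2}
Let $\nu$ and $\nu'$ satisfy \eqref{3.2} and $\nu'(\BB(x,1/n))\ll\nu(\BB(x,1/n))$. If $0<p<\infty$ and $\beta p>s$, then for $P\in\Pi_n^d$,
$$P^*(x)^p\ll\frac{\|P\|_{p,\nu}^p}{\nu(\BB(x,1/n))},\qquad\|P^*\|_{p,\nu'}\ll\|P\|_{p,\nu}.$$
\end{lem}

\begin{proof}
Let $y$ attain the maximum defining $P^*(x)$. By the triangle inequality, $P^*(y)\le(1+n\rho(x,y))^\beta P^*(x)=|P(y)|$. So Lemma \ref{L3.1} gives $|P|\ge|P(y)|/2$ on $\BB(y,\ve/n)$ for a fixed $\ve>0$. Averaging over this ball and using \eqref{3.2}, we obtain
$$P^*(x)^p\ll\int_K\frac{|P(z)|^p\,d\nu(z)}{\nu(\BB(z,1/n))(1+n\rho(x,z))^{\beta p}}.$$
The denominator is $\gg\nu(\BB(x,1/n))$, which proves the first inequality. For the second, integrate in $x$. Summation over dyadic annuli gives
$$\int_K(1+n\rho(x,z))^{-\beta p}d\nu'(x)\ll\nu'(\BB(z,1/n))\ll\nu(\BB(z,1/n)).\qedhere$$
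\end{proof}

We call a positive weight $W$, possibly depending on $n$, \emph{tempered} if for some fixed $s$,
\begin{equation}\label{3.3}
W(x)\ll(1+n\rho_0(x,y))^sW(y),\qquad x,y\in K.
\end{equation}

\begin{cor}\label{C3.3}
Let $0<p<\infty$ and $P\in\Pi_n^d$, and let $\beta$ be large.

{\rm(i)} If $W$ is tempered and $\rho=\rho_0$, then $\|\Delta_n\nabla P\|_{p,W}\ll\|P^*\|_{p,W}\ll\|P\|_{p,W}$.

{\rm(ii)} Let $\mu$ be doubling, and take $\rho=\rho_0$ in case {\rm(E)} and $\rho=\rho_K$ in case {\rm(D)}. Then
$$W_\mu(x):=\mu(\BB(x,1/n))/|\BB(x,1/n)|$$
is tempered, and $\|P^*\|_{p,\mu}\asymp\|P\|_{p,\mu}\asymp\|P\|_{p,W_\mu}$.
\end{cor}

\begin{proof}
Lebesgue measure is doubling for both distances. In (i), $Wdx$ therefore satisfies \eqref{3.2}, and the two lemmas apply. In (ii), $W_\mu$ satisfies \eqref{3.3} with $\rho$ in place of $\rho_0$, and $\rho\ll\rho_0$. Both $\mu$ and $W_\mu dx$ satisfy \eqref{3.2}, and they give comparable masses to each $\BB(x,1/n)$. Apply Lemma \ref{L3.2}.
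\end{proof}

\section{Upper estimates of the Hilbert--Schmidt norm of the gradient}

If $K$ is star-shaped with respect to a ball centered at $a$, then polar coordinates give a finite measure $\sigma$ on $\partial K$ such that
$$\int_KF\,dx=\int_{\partial K}\int_0^1F(a+t(z-a))t^{d-1}dt\,d\sigma(z).$$
Put $A_a:=(x-a)\cdot\nabla$.

\begin{lem}\label{L4.1}
In this situation, let $W_0$ be a weight which is constant on each ray from $a$ and bounded away from $0$ and $\infty$. If $\{P_j\}$ is an orthonormal basis of $H(W_0)$, then
\begin{equation}\label{4.1}
\int_{\partial K}\sum_{j=1}^NP_j^2\,W_0\,d\sigma\le(2n+d)N.
\end{equation}
Moreover, on $H(W_0)$ we have, uniformly in $W_0$,
\begin{equation}\label{4.2}
\|A_a+d/2\|_{S_q}^q\ll\min\{n^2,1+\|A_a\|\}^{q-1}n^{d+1},\qquad1<q<\infty.
\end{equation}
\end{lem}

\begin{proof}
Let $T=A_a+d/2$ and $S=(T+T^*)/2$. Integration by parts on each ray gives
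$$\langle SP,P\rangle=\frac12\int_{\partial K}P^2W_0\,d\sigma.$$
Hence $S\ge0$, and $\|S\|\ll n^2$ by the Nikolskii inequality on $1/2\le t\le1$. Also $\|S\|\le\|T\|$.

In an orthonormal basis obtained by orthogonalizing the monomials in order of degree, $T$ is triangular with diagonal entries $\deg P_j+d/2$. Thus ${\rm tr}\,S={\rm tr}\,T\le(n+d/2)N$, which is \eqref{4.1}. In the same basis, $T$ is twice the triangular part of $S$ minus the diagonal of $S$. By Matsaev's theorem, $\|T\|_{S_q}^q\ll\|S\|_{S_q}^q\le\|S\|^{q-1}{\rm tr}\,S$.
\end{proof}

\begin{thm}\label{T4.2}
If $\mu$ is a doubling measure on an admissible set $K$, then the gradient on $H(\mu)$ satisfies $\|\nabla\|_{S_2}^2\ll n^{d+3}$.
\end{thm}

\begin{proof}[Proof in case {\rm(D)}]
Let $\rho=\rho_K$, and let $a=0$ be an interior point of $K$. For an orthonormal basis $\{P_j\}$ of $H(\mu)$, Lemmas \ref{L3.1} and \ref{L3.2} give
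$$\sum_j|\partial_iP_j(x)|^2=\sup_{\|P\|_{2,\mu}=1}|\partial_iP(x)|^2\ll\frac1{\Delta_n(x)^2\mu(\BB(x,1/n))}.$$
Integrating against $W_\mu$ and using Corollary \ref{C3.3}(ii), we get
\begin{equation}\label{4.3}
\|\nabla\|_{S_2}^2\ll\int_K\frac{dx}{\Delta_n(x)^2|\BB(x,1/n)|}.
\end{equation}

Let $0<\eta\le2$ and $z\in\partial K$. The polynomial of degree $\lceil1/\eta\rceil$ from Lemma \ref{L2.1}(ii) satisfies $q(z)=1$ and $\int_Kq^2\ll|\BB(z,\eta)|$. For this degree and $W_0=1$, the sum in \eqref{4.1} is therefore $\gg1/|\BB(z,\eta)|$ at $z$. Hence
\begin{equation}\label{4.4}
\int_{\partial K}\frac{d\sigma(z)}{|\BB(z,\eta)|}\ll\eta^{-d-1}.
\end{equation}

Now let $x=tz$ with $0\le t\le1$, and put $\eta=\sqrt{1-t}+1/n$. Then $\delta(x)\asymp1-t$, $\Delta_n(x)\asymp\eta/n$, and $\rho_K(x,z)\ll\eta$. We claim that
\begin{equation}\label{4.5}
|\BB(x,1/n)|\gg(n\eta)^{-d}|\BB(x,\eta)|\asymp(n\eta)^{-d}|\BB(z,\eta)|.
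\end{equation}
The equivalence, and the case $\eta\le2/n$, follow from Lemma \ref{L2.1}(iii). If $\eta>2/n$, then $\eta\ll\sqrt{\ell_\xi(x)}$ for all $\xi$, so $|\ell_\xi(y)-\ell_\xi(x)|\ll\eta\sqrt{\ell_\xi(x)}$ for $y\in\BB(x,\eta)$. The homothety with center $x$ and ratio $1/(n\eta)$ thus maps $\BB(x,\eta)$ into $\BB(x,C/n)$. This proves \eqref{4.5}.

Combining \eqref{4.3}--\eqref{4.5}, we obtain
$$\|\nabla\|_{S_2}^2\ll n^{d+2}\int_0^1\big(\sqrt{1-t}+1/n\big)^{-3}dt\ll n^{d+3}.\qedhere$$
\end{proof}

\begin{proof}[Proof in case {\rm(E)}]
The identity map $H(\mu)\to H(\mu|_{K_i})$ is a contraction. So $\|\nabla\|_{S_2}^2$ is at most the sum of the corresponding quantities for the measures $\mu|_{K_i}$. We may therefore assume that $K$ is a single piece, star-shaped with respect to $B(0,2b)$. Let $\rho=\rho_0$ and $W=W_\mu$. Fix a positive integer $s$ as in \eqref{3.3}, $\beta$ as in Corollary \ref{C3.3}(ii) for $p=2$, and an integer $M\ge4\beta+18s$.

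\emph{Step 1.} We prove that on $H(\mu)$,
\begin{equation}\label{4.6}
s_k(\nabla^M)\ll n^{2M}(n^{d-1}/k)^{3(M-2s)/4}.
\end{equation}
Fix $a\in B(0,b)$. For $x=a+t(z-a)$ with $z\in\partial K$ and $0<t\le1$, put $W_0(x):=W(z)$. We have $\delta(x)\ge b(1-t)\gg|x-z|$. With $\lambda:=n^2\Delta_n=1+n\sqrt\delta$, \eqref{2.1} and \eqref{3.3} give
$$\lambda^{-s}W\ll W_0\ll\lambda^sW.$$

Let $T_i:=n^{-2}(A_a-i)$, $0\le i<M$. By \eqref{2.3}, $\lambda^{2j}W$ is tempered for each fixed integer $j$. By Corollary \ref{C3.3}(i), $T_i$ is bounded from $H(\lambda^{2j}W)$ to $H(\lambda^{2j+2}W)$, uniformly in $n$. Hence a product of $s$ of these operators is uniformly bounded both from $H(W)$ to $H(W_0)$ and from $H(W_0)$ to $H(W)$.

On $H(W_0)$, \eqref{4.2} with $q=4/3$ gives $\|T_i\|_{S_{4/3}}^{4/3}\ll n^{d-1}$, so $s_k(T_i)\ll(n^{d-1}/k)^{3/4}$. In the product $T_0\cdots T_{M-1}$, use $s$ factors to pass to $H(W_0)$ and $s$ factors to return. Applying \eqref{2.8} to the other factors, we find that on $H(W)$, and hence on $H(\mu)$,
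$$s_k(T_0\cdots T_{M-1})\ll(n^{d-1}/k)^{3(M-2s)/4}.$$
Next,
$$n^{2M}T_0\cdots T_{M-1}P(x)=\sum_{|\alpha|=M}\frac{M!}{\alpha!}(x-a)^\alpha\partial^\alpha P(x).$$
This is a polynomial of degree at most $M$ in $a$. For $|\alpha|=M$, its coefficient of $a^\alpha$ is $(-1)^M\frac{M!}{\alpha!}\partial^\alpha P(x)$. By interpolation in $a$, each such $\partial^\alpha$ is a fixed linear combination of the operators $n^{2M}T_0\cdots T_{M-1}$ belonging to finitely many points $a\in B(0,b)$. Now \eqref{4.6} follows from \eqref{2.8}.

\emph{Step 2.} We prove that for $P\in\Pi_n^d$ and $n^{-2}\le h\le b$,
\begin{equation}\label{4.7}
\|\nabla P\|_{2,\mu}\ll h^{-1}\|P\|_{2,\mu}+h^{M-1}(n^2h)^{\beta/2}\|\nabla^MP\|_{2,\mu}.
\end{equation}
Cover $K$, with bounded overlap, by sets $E=K\cap B(x,h)$, $x\in K$. For one such set, let $Q$ be the Taylor polynomial of $P$ of degree $M-1$ at $x_0=(1-h/b)x$. For $y\in E$, the point $x_0$ lies on a segment joining $y$ to $B(0,b)$. So the segment $[x_0,y]$ lies in $K$, and its length is $\ll h$. Taylor's formula and \eqref{2.1} give
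$$|(P-Q)(y)|+h|\nabla(P-Q)(y)|\ll h^M(n^2h)^{\beta/2}\sum_{|\alpha|=M}(\partial^\alpha P)^*(y).$$
The degree of $Q$ is bounded and $E$ contains a ball of radius $\asymp h$. Hence $h\max_E|\nabla Q|\ll\max_E|Q|$, and $|Q|\gg\max_E|Q|$ on a ball of radius $\asymp h$ inside $E$. By (E), this ball has measure $\gg\mu(E)$. Thus $h^2\int_E|\nabla Q|^2d\mu\ll\int_EQ^2d\mu$. Summing over the cover and applying Corollary \ref{C3.3}(ii) to $\partial^\alpha P$, we get \eqref{4.7}.

\emph{Step 3.} For $n^{d-1}\le k\le N$, put $j=k/n^{d-1}$ and $h=j^{2/3}n^{-2}$. Since $j\ll n$, we have $h\le b$ for large $n$. By \eqref{4.6}, \eqref{4.7} and the min-max principle,
$$s_k(\nabla)\ll h^{-1}\big(1+j^{2M/3+\beta/3-3(M-2s)/4}\big)\ll n^2j^{-2/3}.$$
For $k<n^{d-1}$ we use $s_k(\nabla)\ll n^2$, which follows from Corollary \ref{C3.3}. Summing the squares gives $\|\nabla\|_{S_2}^2\ll n^{d+3}$.
\end{proof}

\section{Polynomials with large derivatives}

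Both lower bounds in Theorem \ref{T1} come from the following result.

\begin{thm}\label{T5.1}
Under the assumptions of Theorem \ref{T1}, for every large $n$ there is a subspace $V\subset\Pi_n^d$ such that $\dim V\gg n^{d-1}$ and
$$\|\nabla^rP\|_{p,\mu}\gg n^{2r}\|P\|_{p,\mu},\qquad P\in V.$$
\end{thm}

\begin{proof}
By Corollary \ref{C3.3}, we may replace $\mu$ by the tempered weight $W=W_\mu$. Let $s$ be as in \eqref{3.3}, and fix an integer $k$ with $kp>s/2+1$. In the coordinates of (S), put $e_d=(0,\dots,0,1)$ and
$$z=z(x'):=(x',\varphi(x')),\qquad U_\tau:=\{z(x')-te_d:\ |x'|<\tau,\ 0\le t<\tau\}.$$
For all small $\tau$, the set $U_\tau$ is a neighborhood of $0$ in $K$, and $\varphi-C_0|x'|^2$ is concave for $|x'|\le2\tau$. Fix such a $\tau$. Let $m=\lfloor\ve n\rfloor$, where $0<\ve\le1/6$ is a constant chosen below.

We first construct a polynomial which decays quickly below the boundary. For $\omega=(a,w)\in\R\times\R^{d-1}$, let
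$$L_\omega(x):=a+w\cdot x'+C_0|x'|^2-x_d .$$
Let $\Omega$ be the set of $\omega$ such that $|\omega|\le R$ and $L_\omega(z(x'))\ge0$ for all $|x'|\le\tau$. For a large fixed $R$, the set $\Omega$ is a convex body in $\R^d$. By concavity, $\min_{\omega\in\Omega}L_\omega(z(x'))=0$ for every $|x'|<\tau$. A homothety centered at a minimizer shows that the function $v_z(t):=|\{\omega\in\Omega:L_\omega(z)\le t\}|$ satisfies
$$0<v_z(\lambda t)\le\lambda^dv_z(t),\qquad t>0,\ \lambda\ge1.$$
On $U_\tau$ the values of all $L_\omega$, $\omega\in\Omega$, lie in a fixed interval $[0,R']$. By \eqref{2.6} there is $q\in\Pi_m^1$ with $q(0)=1$ and $0\le q(t)\ll(1+m^2t)^{-k-d-1}$ on $[0,R']$. By Markov's inequality, $q\ge1/2$ on $[0,cm^{-2}]$. Put
$$g(x):=\int_\Omega q(L_\omega(x))\,d\omega\in\Pi_{2m}^d.$$
Then $g(z)\gg v_z(m^{-2})>0$. Since $L_\omega(z-te_d)=L_\omega(z)+t$, we have on $U_\tau$
\begin{equation}\label{5.1}
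0\le g(z-te_d)\ll\frac1{(1+m^2t)^{k}}\int_\Omega\frac{d\omega}{(1+m^2L_\omega(z))^{d+1}}\ll\frac{g(z)}{(1+m^2t)^{k}}.
\end{equation}

Next we localize at the origin. Take $\omega_0\in\Omega$ with $L_{\omega_0}(0)=0$, and put $u(x):=1-c|x|^2-c'L_{\omega_0}(x)$. If $c>0$ is small and $c'>0$ is sufficiently smaller, then
$$u(0)=1,\qquad0<u<1\ \text{ on }K\setminus\{0\},\qquad\partial_du(0)=c'>0.$$
Choose $\tau'\le\tau$ such that $\partial_du>0$ on $U:=U_{\tau'}$. There are $c_1>0$ and a ball $B\subset U$ such that $u\le e^{-2c_1}$ on $K\setminus U$ and $u\ge e^{-c_1}$ on $B$. Define
$$V:=\big\{u(x)^{\lfloor n/4\rfloor}g(x)H(x'):\ H\in\Pi_m^{d-1}\big\}\subset\Pi_n^d.$$
Let $P\in V$. Applying \eqref{2.5} to $gH$ and using \eqref{3.3}, we get
$$\int_{K\setminus U}|P|^pW\ll n^sC^{m}e^{-c_1pn/4}\int_B|P|^pW,$$
with $C$ independent of $\ve$. We now fix $\ve$ so small that the factor on the right tends to $0$. Then $\dim V\asymp n^{d-1}$ and $\|P\|_{p,W}^p\ll\int_U|P|^pW$.

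On $U$ we have $0<u(z-te_d)\le u(z)$, and $H$ does not depend on $t$. So \eqref{5.1} gives
\begin{equation}\label{5.2}
|P(z-te_d)|\ll(1+n^2t)^{-k}|P(z)|.
\end{equation}
Also $W(z-te_d)\ll(1+n^2t)^{s/2}W(z)$. By the choice of $k$,
\begin{equation}\label{5.3}
\|P\|_{p,W}^p\ll n^{-2}\int_{|x'|<\tau'}|P(z)|^pW(z)\,dx'.
\end{equation}

If $L$ is a large constant, then by \eqref{5.2} the $r$-th forward difference of $t\mapsto P(z-te_d)$ at $0$ with step $Ln^{-2}$ has modulus at least $|P(z)|/2$. Hence $|\partial_d^rP(z-te_d)|\gg n^{2r}|P(z)|$ for some $0\le t\le rLn^{-2}$. For the maximal function defined by $\rho_0$, this implies
$$(\partial_d^rP)^*(z-te_d)\gg n^{2r}|P(z)|\qquad\text{for all }0\le t\le n^{-2}.$$
In this range $W(z-te_d)\asymp W(z)$. Corollary \ref{C3.3}(i) and \eqref{5.3} now yield
$$\|\partial_d^rP\|_{p,W}\gg\|(\partial_d^rP)^*\|_{p,W}\gg n^{2r}\|P\|_{p,W}.\qedhere$$
\end{proof}

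\section{Domains with small Markov factors}

We shall cover a smooth boundary with spikes so fine that polynomials of degree $n$ cannot distinguish them from a weight. The weight decays rapidly towards the boundary, which lowers the Markov factor.

In this section $1\le p<\infty$ and $n$ is large. The constants $c,C,C_1$, and those in $\asymp$, depend only on $d$ and $p$; other dependence is shown by a subscript. Let $\Phi$ be the standard normal distribution function. For fixed $0<\kappa<1$ and a large constant $\Lambda=\Lambda(d,p)$, put
$$v:=\lfloor\kappa\log n\rfloor,\qquad h:=(v/n)^2,\qquad\psi(t):=\Phi\big(\Lambda\sqrt v\,(t/h-1)\big).$$
Since $\Phi'(x)\le(1+\max\{-x,0\})\Phi(x)$, we have
\begin{equation}\label{6.1}
0\le\psi'(t)\le C(v/h)\psi(t)\quad(t\ge0),\qquad\psi(0)\ge e^{-Cv}.
\end{equation}

\begin{lem}\label{L6.1}
Let $Q\in\Pi_n^1$ and $G(t):=Q(e^{-t})e^{-dt/p}$. Then, with norms in $L_p(0,\infty)$,
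$$\|G\|\le e^{Cv}\|\psi G\|,\qquad\|\psi G'\|\le C_\kappa\frac{n^2}{\log n}\|\psi G\|.$$
\end{lem}

\begin{proof}
Let $\|\psi G\|=1$. Since $\psi\ge1/2$ on $[h,\infty)$, we have $\int_h^\infty|G|^p\le2^p$. The Nikolskii inequality gives $|Q|^p\le Cn^2$ on $[e^{-1},e^{-h}]$. As $n\sqrt h=v$ and $nh\le v$, the Bernstein--Walsh inequality gives
\begin{equation}\label{6.2}
|G(h(1-y)+i\eta)|^p\le Cn^2e^{C_1v(1+y)},\qquad y\ge0,\ |\eta|\le h,
\end{equation}
with $C_1$ independent of $\Lambda$. Integration over $0\le y\le1$ proves the first assertion, because $n^2h=v^2$.

We have $\psi(h(1-y))\le e^{-\Lambda^2vy^2/2}$ for $y\ge0$. Choose $\Lambda$ with $p\Lambda^2/2\ge2C_1+1$. Then the entire function $F:=\psi G$ satisfies
$$\int_\R|F|^p\le1+Cv^2\int_1^\infty e^{-vy}dy\le C.$$
By Markov's inequality, $|Q|$ exceeds half of its maximum over $[0,e^{-h}]$ on a subinterval of length $cn^{-2}$. So this maximum is at most $Cn^{2d/p}$. The Bernstein--Walsh inequality then gives $|G(t+i\eta)|\le n^Ce^{-dt/p}$ for $t\ge h$ and $|\eta|\le h$. Combining this with \eqref{6.2} and $|\Phi(x+iy)|\le e^{y^2/2}\Phi(x)$, we get
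$$\|F(\cdot+\zeta)\|_{L_p(\R)}\le n^C,\qquad|{\rm Im}\,\zeta|\le h.$$
By \eqref{2.7}, $\|F'\|_{L_p(\R)}\le Ch^{-1}\log n\le C_\kappa n^2/\log n$. Since $\psi G'=F'-\psi'G$, the second assertion follows from \eqref{6.1}.
\end{proof}

For $f\in C^1(\Sp)$, put $K_f:=\{t\theta:\theta\in\Sp,\ 0\le t\le e^{f(\theta)}\}$. This set is star-shaped with respect to a small ball centered at $0$.

\begin{thm}\label{T6.2}
Let $0<\gamma<1$. There are a constant $C_*=C_*(d,p,\gamma)$ and functions $g_n\in C^\infty(\Sp)$ with $\|g_n\|_{C^{1,\gamma}}\to0$ which have the following property. If $f$ is a polynomial with $\|f\|_{C^1(\Sp)}\le1$, then for all $n\ge n_0(f)$,
$$M_n^\wor(L_p(K_{f-g_n}))<C_*\,n^2/\log n.$$
\end{thm}

\begin{proof}
Put $\ve=(1-\gamma)/4$ and $\tau=n^{-1-\ve}$. We take $\kappa=\kappa(d,p,\gamma)$ so small that each of the finitely many factors $e^{Cv}$ below is at most $n^{\ve/2}$.

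\emph{Step 1: the spikes.} Let $\Xi$ be a maximal $\tau$-separated subset of $\Sp$ in the geodesic distance. The caps $B_\xi$ with centers $\xi\in\Xi$ and radius $\tau$ cover $\Sp$ with bounded overlap. Fix a smooth nondecreasing function $\chi$ which equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Define
$$R_j:=\frac16\psi\Big(\frac{jh}v\Big)^{p/(d-1)},\qquad g_n(\theta):=\frac hv\sum_{j=0}^{v-1}\chi\Big(\frac{{\rm dist}(\theta,\Xi)}{\tau R_j}\Big).$$
This function vanishes near $\Xi$ and equals $h$ where ${\rm dist}(\theta,\Xi)\ge\tau/3$. So it is smooth, and $\|g_n\|_{C^i}\le Ch(\tau R_0)^{-i}$ for $i=1,2$. By interpolation and \eqref{6.1},
$$\|g_n\|_{C^{1,\gamma}}\le Ch(\tau R_0)^{-1-\gamma}\le v^2e^{Cv}n^{-2\ve}\to0.$$

If $jh/v\le t<(j+1)h/v$ with $0\le j<v$, then $\{g_n\le t\}$ is a disjoint union of caps $E_\xi(t)\subset B_\xi$ with radii between $\tau R_j$ and $2\tau R_j$. By \eqref{6.1}, their surface measures satisfy
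\begin{equation}\label{6.3}
|E_\xi(t)|\asymp\psi(t)^p|B_\xi|,\qquad0\le t<h.
\end{equation}
For $t\ge h$ we have $\{g_n\le t\}=\Sp$ and $\psi(t)\asymp1$.

\emph{Step 2: comparison with a weight.} For $P\in\Pi_n^d$, put $\tilde P(t,\theta):=P(e^{f(\theta)-t}\theta)$. Let $\|\cdot\|$ be the $L_p$ norm on $(0,\infty)\times\Sp$ with weight $(e^{-t})^d$. Since $|f|\le1$, we have $\|\tilde P\|\asymp\|P\|_{L_p(K_f)}$ and
$$\|P\|_{L_p(K_{f-g_n})}\asymp\|{\bf 1}_{\{g_n(\theta)\le t\}}\tilde P\|.$$

Let $O_\zeta$ be the rotation by the angle $\zeta$ in a coordinate plane. The $L_p$-valued function $\zeta\mapsto\tilde P(t,O_\zeta\theta)$ is entire. Its norm is $\|\tilde P\|$ for real $\zeta$, and by \eqref{2.5} it is at most $C_f^n\|\tilde P\|$ for $|{\rm Im}\,\zeta|\le1$. Using \eqref{2.7}, and then Lemma \ref{L6.1} on each ray, we obtain
\begin{equation}\label{6.4}
\|\nabla_\theta\tilde P\|\le C_fn\|\tilde P\|,\qquad\|\tilde P\|\le e^{Cv}\|\psi\tilde P\|.
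\end{equation}
For $0\le t<h$ and $\Psi=|\tilde P(t,\cdot)|^p$, the Poincar\'e inequality on $B_\xi$ gives
$$\Big|\int_{E_\xi(t)}\Psi-\frac{|E_\xi(t)|}{|B_\xi|}\int_{B_\xi}\Psi\Big|\le C\tau\int_{B_\xi}|\nabla_\theta\Psi|.$$
Sum over $\xi$ and integrate in $t$. By H\"older's inequality and \eqref{6.4}, the total error is at most
$$C\tau\|\tilde P\|^{p-1}\|\nabla_\theta\tilde P\|\le C_fn^{-\ve}e^{Cv}\|\psi\tilde P\|^p\le C_fn^{-\ve/2}\|\psi\tilde P\|^p.$$
In view of \eqref{6.3}, for $n\ge n_0(f)$ we therefore have
\begin{equation}\label{6.5}
\|P\|_{L_p(K_{f-g_n})}\asymp\|\psi\tilde P\|,\qquad P\in\Pi_n^d,
\end{equation}
with constants independent of $f$.

\emph{Step 3: the gradient.} For $t\le1$ we have $|\widetilde{\partial_iP}|\le C(|\partial_t\tilde P|+|\nabla_\theta\tilde P|)$, because $\|f\|_{C^1}\le1$. The region $t\ge1$ corresponds to $e^{-1}K_f$. By Corollary \ref{C3.3}(i) on $K_f$ with $W=1$, the norm of $\partial_iP$ on this set is at most $C_fn\|\tilde P\|$. Lemma \ref{L6.1} and \eqref{6.4} thus give
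$$\|\psi\,\widetilde{\partial_iP}\|\le\Big(C_\kappa\frac{n^2}{\log n}+C_fn^{1+\ve/2}\Big)\|\psi\tilde P\|.$$
For large $n$ the second term is smaller than the first. It remains to apply \eqref{6.5} to $P$ and to each $\partial_iP$.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T3}}

For each $n\ge r$ the Markov factors are finite and positive, so it suffices to consider large $n$.

\begin{proof}[Proof of Theorem \ref{T1}]
Since $\Delta_n\ge n^{-2}$, Corollary \ref{C3.3} gives $\|\nabla P\|_{p,\mu}\ll n^2\|P\|_{p,\mu}$. By iteration,
$$\|\nabla^rP\|_{p,\mu}\ll n^{2r-2}\|\nabla P\|_{p,\mu}\ll n^{2r}\|P\|_{p,\mu}.$$
With \eqref{2.9} and Theorem \ref{T4.2}, this also gives
$$M_{n,r}^\ave(L_2(\mu))\ll n^{2r-2}n^{-d/2}n^{(d+3)/2}=n^{2r-1/2}.$$

The lower bound in the worst case is contained in Theorem \ref{T5.1}. For $p=2$, that theorem shows that $s_k(\nabla^r)\gg n^{2r}$ with $k=\dim V\gg n^{d-1}$. By \eqref{2.9}, $M_{n,r}^\ave(L_2(\mu))\gg n^{2r-1/2}$.
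\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The proof of the upper bounds just given did not use (S).

For the lower bound we pass to derivatives of high order and use a Nikolskii inequality; see \cite{BK} for a related comparison of Markov exponents. Doubling gives $\mu(\BB(x,t))\gg t^C$ for $t\le1$. Hence, by Lemma \ref{L3.2}, $\max_K|P|\ll n^C\|P\|_{p,\mu}$ for $P\in\Pi_n^d$.

Let $l$ be an affine function of $x_1$ with $\min_Kl=-1$ and $\max_Kl=1$. Let $P=T_n\circ l$, where $T_n$ is the Chebyshev polynomial, and let $k=r\lceil\log n\rceil$. Since $T_n^{(k)}(1)=\prod_{j=0}^{k-1}\frac{n^2-j^2}{2j+1}$ and $|P|\le1$ on $K$,
$$(cn^2/k)^k\le\max_K|\partial_1^kP|\ll n^C\|\partial_1^kP\|_{p,\mu}\ll n^C\big(M_{n,r}^\wor(L_p(\mu))\big)^{k/r}.$$
Raising this to the power $r/k$ gives $M_{n,r}^\wor(L_p(\mu))\gg(n^2/\log n)^r$.

For the last assertion, put $\ell(x)=x_1-\min_{y\in K}y_1$ and $m(t)=\mu\{\ell\le t^2\}$. By doubling, there is $s$ such that $m(t)\gg t^s$ for $t\le1$. So $n^{s+1}m(1/n)\to\infty$, and infinitely many terms of this sequence exceed all the preceding ones. For these $n$,
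\begin{equation}\label{7.1}
m(R/n)\ll R^{s+1}m(1/n),\qquad R\ge1.
\end{equation}
Take $q$ of degree $\lfloor\ve n\rfloor$ from \eqref{2.6}, with $a=0$ and a large fixed exponent, rescaled to $[0,\max_K\ell]$. Put $Q(t)=t^rq(t)$. Markov's inequality gives $Q^{(r)}=r!+O(\ve^2)$ on $[0,n^{-2}]$. For a small fixed $\ve$, it follows that
$$\|\nabla^r(Q\circ\ell)\|_{p,\mu}^p\gg m(1/n).$$
On the other hand, \eqref{2.6} and \eqref{7.1} give $\|Q\circ\ell\|_{p,\mu}^p\ll n^{-2rp}m(1/n)$. Thus $M_{n,r}^\wor(L_p(\mu))\gg n^{2r}$ for infinitely many $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $X$ be the closure of the polynomials in $C^{1,\gamma}(\Sp)$. It is a Banach space containing $C^\infty(\Sp)$. Consider its open subset $X_1=\{f\in X:\|f\|_{C^1}<1\}$ and the sets
$$G_m:=\bigcup_{n\ge m}\big\{f\in X_1:\ M_n^\wor(L_p(K_f))<C_*n^2/\log n\big\},\qquad m\ge2.$$
For fixed $n$ the Markov factor depends continuously on $f$, because $\Pi_n^d$ is finite dimensional. So $G_m$ is open, and by Theorem \ref{T6.2} it is dense in $X_1$. By Baire's theorem, $\bigcap_mG_m$ contains functions $f$ of arbitrarily small norm. For such an $f$, the domain $K=K_f$ satisfies $M_n^\wor(L_p(K))<C_*n^2/\log n$ for infinitely many $n$. The matching lower bound is in Theorem \ref{T2}.

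Now let $p=2$, and let $K$ be star-shaped with respect to $B(0,2b)$. For $a\in B(0,b)$ we have $\|A_a\|\ll M_n^\wor(L_2(K))$. Also $b\,\partial_i=A_0-A_{be_i}$, where $e_i$ is the $i$-th coordinate vector. So \eqref{4.2} with $W_0=1$ and $q=2$, together with \eqref{2.9}, gives
$$M_n^\ave(L_2(K))^2\ll n\big(1+M_n^\wor(L_2(K))\big).$$
Along the sequence above, the right side is $\ll n^3/\log n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} M. Baran, A. Kowalska, Spectral norms in spaces of polynomials, Dolomites Res. Notes Approx. 15 (2022), 1--9.

\bibitem{BX} T. Beberok, Y. Xu, On Bernstein inequalities on the unit ball, arXiv:2511.09713.

\bibitem{B} L. Bos, Markov factors on average --- an $L_2$ case, J. Approx. Theory 241 (2019), 1--10.

\bibitem{D} F. Dai, Multivariate polynomial inequalities with respect to doubling weights and $A_\infty$ weights, J. Funct. Anal. 235 (2006), 137--170.

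\bibitem{DP} F. Dai, A. Prymak, Optimal polynomial meshes exist on any multivariate convex domain, Found. Comput. Math. 24 (2024); arXiv:2205.14111.

\bibitem{Du} M. Dubiner, The theory of multi-dimensional polynomial approximation, J. Anal. Math. 67 (1995), 39--116.

\bibitem{E} T. Erd\'elyi, Notes on inequalities with doubling weights, J. Approx. Theory 100 (1999), 60--72.

\bibitem{FS} L. E. Figueroa, B. Sandoval-Le\'on, Jacobi-weighted $L^2$ Markov inequality on the simplex, arXiv:2611.35982.

\bibitem{G} P. Goetgheluck, Markov's inequality on locally Lipschitzian compact subsets of $\R^N$ in $L^p$-spaces, J. Approx. Theory 49 (1987), 303--310.

\bibitem{GK} I. C. Gohberg, M. G. Krein, Theory and Applications of Volterra Operators in Hilbert Space, Amer. Math. Soc., Providence, 1970.

\bibitem{Kr} A. Kro\'o, On Bernstein--Markov-type inequalities for multivariate polynomials in $L_q$-norm, J. Approx. Theory 159 (2009), 85--96.

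\bibitem{LWW} J. Li, H. Wang, K. Wang, Weighted $L_p$ Markov factors with doubling weights on the ball, arXiv:2201.06711.

\bibitem{MT} G. Mastroianni, V. Totik, Weighted polynomial inequalities with doubling and $A_\infty$ weights, Constr. Approx. 16 (2000), 37--71.

\bibitem{WYZ} H. Wang, W. Ye, X. Zhai, Average case weighted $L_2$ Markov factors with doubling weights, J. Approx. Theory 256 (2020), 105396.

\end{thebibliography}

\end{document}
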